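\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\title{A greedy construction of block avoiding point sequencings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{partial $(n,k,t)_\lambda$-system} there are $n$ vertices, the blocks are $k$-sets of vertices, and no $t$ vertices lie together in more than $\lambda$ blocks. An ordering of the vertices around a cycle is \emph{cyclically $\ell$-good} if no $\ell$ consecutive vertices contain a block. Horsley and \'O Cath\'ain used the Lov\'asz local lemma to show that such an ordering exists whenever $\ell \leq \alpha n^{1/t}$, for an explicit constant $\alpha=\alpha(t,\lambda)$. We give an elementary proof of their theorem that consists of two greedy steps and uses no outside results. It also gives a larger constant for all $t$ and $\lambda$. For example, every partial Steiner triple system of order $n \geq 40\ell^2$ has a cyclically $\ell$-good ordering.
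\end{abstract}

\section{Introduction}

Let $n$, $k$, $t$ and $\lambda$ be positive integers with $n \geq k>t \geq 2$. A \emph{partial $(n,k,t)_\lambda$-system} $(X,\B)$ consists of a set $X$ of $n$ \emph{vertices} and a collection $\B$ of $k$-subsets of $X$, the \emph{blocks}, with no $t$-subset of $X$ lying in more than $\lambda$ blocks. Taking $(k,t,\lambda)$ to be $(3,2,1)$ or $(4,3,1)$ gives the \emph{partial Steiner triple systems} and \emph{partial Steiner quadruple systems} of order $n$. A set of vertices is \emph{independent} if it contains no block. A \emph{sequencing} is a list $(x_0,\ldots,x_{n-1})$ in which each vertex appears exactly once. It is \emph{cyclically $\ell$-good} if $\{x_i,\ldots,x_{i+\ell-1}\}$ is independent for every $i \in \Z_n$, with subscripts read modulo $n$, and \emph{$\ell$-good} if this holds for $0 \leq i \leq n-\ell$. In asymptotic statements, $k$, $t$ and $\lambda$ are fixed and $n$ grows.

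Good sequencings of Steiner triple systems were introduced by Kreher and Stinson \cite{KreSti}. Stinson and Veitch \cite{StiVei} showed that they exist with $\ell=\Theta(n^{1/6})$. Blackburn and Etzion \cite{BlaEtz} raised this to $\Theta(n^{1/4})$, treated the cyclic case, and obtained $\Theta(n^{1/(2t)})$ for general parameters. These results come from greedy algorithms. Horsley and \'O Cath\'ain then doubled the exponent by a probabilistic argument. Their main result is the following, in which $e$ is Euler's number.

\begin{theorem}[{\cite[Theorem 1]{HorOCa}}]\label{T:HO}
Let $k>t \geq 2$ and $\lambda \geq 1$ be integers, and let $\alpha$ be the positive solution of
\begin{equation}\label{E:alpha}
\frac{\lambda(2^{t+1}-1)}{t!}\,\alpha^t+2\left(\frac{e\lambda(t+1)(2^{t+1}-1)}{t!}\right)^{1/t}\alpha=1.
\end{equation}
If $\ell$ is a positive integer with $\ell \leq \alpha n^{1/t}$, then every partial $(n,k,t)_\lambda$-system has a cyclically $\ell$-good sequencing.
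\end{theorem}

For $k=t+1$ the exponent is best possible, because Kostochka, Mubayi and Verstra\"ete \cite{KosMubVer} found systems in which all independent sets have size $O((n\log n)^{1/t})$.

Our purpose is to give a simpler proof of Theorem~\ref{T:HO}. We obtain it from the following stronger statement.

\begin{theorem}\label{T:main}
Let $k>t \geq 2$, $\lambda \geq 1$ and $\ell \geq 1$ be integers. If
\[n \geq \frac{5\lambda(4\ell)^t}{t!},\]
then every partial $(n,k,t)_\lambda$-system has a cyclically $\ell$-good sequencing.
\end{theorem}

For triple and quadruple systems the hypothesis reads $n \geq 40\ell^2$ and $n \geq \frac{160}{3}\ell^3$, respectively. This gives the next corollary, where the corresponding constants in \cite{HorOCa} are $0.0908$ and $0.164$. We have not tried to optimise ours.

\begin{corollary}
Let $\ell$ be a positive integer. A partial Steiner triple system of order $n$ has a cyclically $\ell$-good sequencing if $\ell \leq 0.158\,n^{1/2}$, and a partial Steiner quadruple system of order $n$ has one if $\ell \leq 0.265\,n^{1/3}$.
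\end{corollary}

The proof in \cite{HorOCa} uses the local lemma to partition the vertices into cyclically ordered classes so that any two neighbouring classes have an independent union. It then marks a buffer at each end of each class and moves vertices between classes until all the buffers are full. We keep the plan of concatenating independent sets, which Erskine and Griggs \cite[Theorem 2.2]{ErsGri} also use for colourings with large classes. The difference is that we ask nothing of neighbouring classes. Instead we make the classes small and put a \emph{separator} of $\ell$ vertices between each class and the next. Because the classes are small, a separator can be chosen to be compatible with the whole of the two classes beside it. Its vertices can therefore be taken from any classes at all, since deleting vertices from a class spoils no compatibility. Both the classes and the separators can be found greedily, so the local lemma and the buffers are no longer needed.

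The other ingredients are familiar. Lemma~\ref{L:count} is the standard count behind the bound of Erd\H{o}s and Hajnal \cite{ErdHaj} on independent sets in triple systems, and versions of it appear in \cite{BlaEtz,HorOCa,StiVei}. Greedily chosen connecting segments are used in \cite{BlaEtz}, and Lemma~\ref{L:partition} is a form of the usual method of colouring by repeatedly removing independent sets.

\section{Proof of Theorems~\ref{T:HO} and \ref{T:main}}

Fix a partial $(n,k,t)_\lambda$-system $(X,\B)$. We say that an independent set $S$ \emph{forbids} a vertex $x$ if $S \cup \{x\}$ is not independent.

\begin{lemma}\label{L:count}
An independent set $S$ forbids at most $\lambda\binom{|S|}{t}$ vertices.
\end{lemma}

\begin{proof}
For each forbidden vertex $x$ there is a block $B$ with $B \setminus S=\{x\}$, and different vertices give different blocks. Each of these blocks has $k-1 \geq t$ vertices in $S$, and each $t$-subset of $S$ lies in at most $\lambda$ blocks.
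\end{proof}

We first show how to turn a partition into few small independent sets into a good sequencing.

\begin{lemma}\label{L:separate}
Let $\ell$ and $m$ be positive integers, and suppose that $X$ is partitioned into independent sets $U_0,\ldots,U_{s-1}$, each of size at most $m$. If
\begin{equation}\label{E:room}
n \geq s\ell+2\lambda\binom{m+2\ell}{t},
\end{equation}
then $(X,\B)$ has a cyclically $\ell$-good sequencing.
\end{lemma}

\begin{proof}
Take subscripts in $\Z_s$. We will find pairwise disjoint $\ell$-subsets $W_0,\ldots,W_{s-1}$ of $X$, the separators, such that
\[I_i=W_{i-1} \cup U_i \cup W_i \quad \text{is independent for each } i \in \Z_s.\]
This holds when all the $W_i$ are empty, and we fill them one vertex at a time. Suppose that some $W_j$ still has fewer than $\ell$ vertices. Then fewer than $s\ell$ vertices lie in separators, and by Lemma~\ref{L:count} each of $I_j$ and $I_{j+1}$ forbids at most $\lambda\binom{m+2\ell}{t}$ vertices. By \eqref{E:room}, some vertex lies in no separator and is forbidden by neither $I_j$ nor $I_{j+1}$. Add it to $W_j$, leaving the sets $U_i$ unchanged. This affects only $I_j$ and $I_{j+1}$, and both remain independent. After $s\ell$ steps the separators are full.

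Now let $U'_i=U_i \setminus (W_0 \cup \cdots \cup W_{s-1})$. Each vertex lies in exactly one of the sets
\[U'_0,\ W_0,\ U'_1,\ W_1,\ \ldots,\ U'_{s-1},\ W_{s-1},\]
so listing these sets in turn, each in any order, gives a sequencing. Since $|W_i|=\ell$, a run of $\ell$ cyclically consecutive vertices that starts in $W_{i-1} \cup U'_i$ cannot pass the end of $W_i$. It is therefore a subset of $I_i$, and so is independent.
\end{proof}

To find a suitable partition, we remove independent sets of size $m$ until we are stuck, then sets of size $m-1$, and so on.

\begin{lemma}\label{L:partition}
Let $m$ be a positive integer and let $c_m=1+\lambda m^{t-2}/t!$. Every subset $Y$ of $X$ can be partitioned into at most $|Y|/m+mc_m$ independent sets, each of size at most $m$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$, take singletons. For $m \geq 2$, grow an independent subset of $Y$ one vertex at a time. Whenever it reaches size $m$, set it aside as a class and start again with the remaining vertices. Let $R$ be the set of vertices that have not been set aside when we can go no further. Then $R$ has an independent subset $S$, of size at most $m-1$, that forbids every vertex of $R \setminus S$. By Lemma~\ref{L:count},
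\[|R| \leq m-1+\frac{\lambda(m-1)^t}{t!} \leq m(m-1)c_m.\]
Partition $R$ using the result for $m-1$. As $c_{m-1} \leq c_m$, the total number of classes is at most
\[\frac{|Y|-|R|}{m}+\frac{|R|}{m-1}+(m-1)c_m=\frac{|Y|}{m}+\frac{|R|}{m(m-1)}+(m-1)c_m \leq \frac{|Y|}{m}+mc_m. \qedhere\]
\end{proof}

It remains to combine the last two lemmas with $m=2\ell$.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:main}}}]
If $\ell \leq t$, then no block fits into $\ell$ vertices and any sequencing will do, so assume that $\ell>t$. Put $D=\lambda(4\ell)^t/t!$, so that $n \geq 5D$. Note that $D \geq \prod_{i=1}^t (4\ell/i) \geq 8\ell^2$. Lemma~\ref{L:partition} partitions $X$ into $s$ independent sets of size at most $2\ell$, where
\[s\ell \leq \left(\frac{n}{2\ell}+2\ell+\frac{\lambda(2\ell)^{t-1}}{t!}\right)\ell=\frac{n}{2}+2\ell^2+\frac{D}{2^{t+1}} \leq \frac{n}{2}+\frac{D}{4}+\frac{D}{8}.\]
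Since $\lambda\binom{4\ell}{t} \leq D$, we have $s\ell+2\lambda\binom{4\ell}{t}<\frac{n}{2}+\frac{5D}{2} \leq n$. So Lemma~\ref{L:separate} applies with $m=2\ell$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:HO}}}]
The second term on the left of \eqref{E:alpha} is less than $1$. Taking its $t$th power, and using $e(t+1)>5$ and $2^{t+1}-1>2^t$, we find that $5\lambda(4\alpha)^t/t!<1$. Hence $\ell \leq \alpha n^{1/t}$ implies $5\lambda(4\ell)^t/t!<n$, and Theorem~\ref{T:main} applies.
\end{proof}

\section{Conclusion}

The proof above is a deterministic polynomial time algorithm, like the earlier proofs in \cite{BlaEtz,StiVei}. It also uses less about the system than the proof in \cite{HorOCa}, as it needs no bound on the number of blocks meeting a given block. Theorem~\ref{T:main} therefore holds for any $k$-uniform hypergraph that satisfies the conclusion of Lemma~\ref{L:count}.

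A secondary result of Horsley and \'O Cath\'ain \cite[Theorem 2]{HorOCa} improves the constant in Theorem~\ref{T:HO} when $k \geq t+2$ and $n$ is large. Our greedy argument does not give that refinement, but heavier tools give it and more. Lu and Sz\'ekely \cite{LuSze} proved that if $H_1$ and $H_2$ are $k$-uniform hypergraphs on $n$ vertices, where $H_i$ has $m_i$ edges and each of them meets at most $d_i$ others, then $H_1$ and $H_2$ have edge-disjoint copies on a common $n$-set provided that
\[(d_1+1)m_2+(d_2+1)m_1<\frac{1}{e}\binom{n}{k}.\]
Let $H_1$ be the system with repeated blocks discarded, and let the edges of $H_2$ be the $k$-subsets of $\Z_n$ that lie within $\ell$ cyclically consecutive elements. Edge-disjoint copies then give a cyclically $\ell$-good sequencing. Here $m_1=O(n^t)$, $d_1=O(n^{t-1})$, $m_2=O(n\ell^{k-1})$ and $d_2=O(\ell^{k-1})$, so the condition holds for some $\ell=\Theta(n^{(k-t)/(k-1)})$. This exponent equals $1/t$ when $k=t+1$ and exceeds it when $k \geq t+2$. The work in this deduction is done by the cited theorem, which rests on the lopsided local lemma and a negative dependence theorem for random injections. It would be interesting to reach the same exponent for $k \geq t+2$ by an argument as elementary as the one in Section~2.

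\begin{thebibliography}{9}

\bibitem{BlaEtz}
S.R. Blackburn and T. Etzion,
Block-avoiding point sequencings, {\it J. Combin. Des.} {\bf 29} (2021), 339--366.

\bibitem{ErdHaj}
P. Erd\H{o}s and A. Hajnal,
On chromatic number of graphs and set-systems, {\it Acta Math. Acad. Sci. Hungar.} {\bf 17} (1966), 61--99.

\bibitem{ErsGri}
G. Erskine and T.S. Griggs,
Good point sequencings of Steiner triple systems, arXiv:2204.02732 (2022).

\bibitem{HorOCa}
D. Horsley and P. \'O Cath\'ain,
Block avoiding point sequencings of partial Steiner systems, arXiv:2111.00858 (2021).

\bibitem{KosMubVer}
A. Kostochka, D. Mubayi and J. Verstra\"ete,
On independent sets in hypergraphs, {\it Random Structures Algorithms} {\bf 44} (2014), 224--239.

\bibitem{KreSti}
D.L. Kreher and D.R. Stinson,
Block-avoiding sequencings of points in Steiner triple systems, {\it Australas. J. Combin.} {\bf 74} (2019), 498--509.

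\bibitem{LuSze}
L. Lu and L. Sz\'ekely,
Using Lov\'asz Local Lemma in the space of random injections, {\it Electron. J. Combin.} {\bf 14} (2007), \#R63.

\bibitem{StiVei}
D.R. Stinson and S. Veitch,
Block-avoiding point sequencings of arbitrary length in Steiner triple systems, {\it Australas. J. Combin.} {\bf 77} (2020), 87--99.

\end{thebibliography}
\end{document}
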